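\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cont}{\mathrm{Cont}}
\newcommand{\fvect}{\mathrm{FVect}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\pagestyle{plain}

\title{A short proof of Irie's criterion for strong closing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Irie's criterion for strong closing property of contact forms, for every action selecting functor and for perturbations of either sign. The proof needs neither the uniqueness of small symplectic balls nor the theory of contact action selectors. Its outside inputs are Sard's theorem, Darboux's theorem and the Poincar\'e lemma.
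\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and notations}

We work in the $C^\infty$ category. Let $(Y,\xi)$ be a closed co-oriented contact manifold of dimension $2n-1$, and let $\Lambda(Y,\xi)$ be the set of contact forms which define $\xi$ and its co-orientation. We write $\lambda\le\lambda'$ when $\lambda'=e^h\lambda$ with $h\ge 0$.

A \emph{periodic orbit} of $\lambda$ is a closed orbit, possibly multiply covered, of the Reeb vector field $R_\lambda$, which is determined by $d\lambda(R_\lambda,\cdot)=0$ and $\lambda(R_\lambda)=1$. We denote by $\spec_+(\lambda)$ the set of all finite sums of periods of such orbits. Repetitions and the empty sum $0$ are allowed. Note that $\spec_+(s\lambda)=s\spec_+(\lambda)$ for every constant $s>0$.

\subsection{Strong closing property}

\begin{defn}[Irie \cite{Irie}]
A form $\lambda\in\Lambda(Y,\xi)$ has \emph{positive strong closing property} if, whenever $h\in C^\infty(Y)$ is nonnegative and not identically zero, one of the forms $e^{th}\lambda$ with $0\le t\le 1$ has a periodic orbit which meets $\supp h$. \emph{Negative strong closing property} is the same condition for nonpositive $h$.
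\end{defn}

The main theorem of \cite{Irie} (Theorem 4.5 there) derives both properties from the vanishing of a spectral gap. The gap is defined by an action selecting functor, a notion which abstracts embedded contact homology and contact homology. We reprove this result as Theorem \ref{thm_main}.

\subsection{Earlier results}

The criterion rests on two ideas, and our proof keeps both. The first is from \cite{Irie_dense}: a deformation which creates no periodic orbit leaves the null set $\spec_+$ unchanged, so it cannot change actions. The second, which \cite{Irie} takes from \cite{CGHR} Section 3, is that removing a ball from a symplectization forces actions to drop.

The case of contact homology is treated in \cite{CDPT} and applied there to ellipsoids. Analogous criteria for other invariants, with bounds on periods, are proved in \cite{EH}, \cite{Hutchings} and \cite{CT}. See \cite{Irie_survey} and \cite{Hutchings_survey} for recent surveys. For a general action selecting functor, the only earlier proof we know is the one in \cite{Irie}.

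\subsection{Contents of this paper}

We simplify that proof in three places.

\begin{itemize}
\item In \cite{Irie}, the ball can be placed inside the perturbed region because the resulting map is shown to be independent of the ball. This takes a uniqueness theorem for small balls, proved with the connectedness of $\mathrm{Sp}(2n,\R)$ and generating functions. The construction of the map also uses compactly supported de Rham cohomology (\cite{Irie} Lemmas 4.1--4.3). We prove the criterion for each choice of ball separately, so two given balls never have to be compared. It is enough to move one point (Lemma \ref{lem_move}).

\item In \cite{Irie}, the functor is first converted into contact action selectors, whose spectrality, conformality, monotonicity and continuity then enter the perturbation argument. We replace this by one chain of inclusions between subspaces, which covers both signs at once (Lemma \ref{lem_constant}).

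\item For the nullity of $\spec_+$, \cite{Irie} refers to \cite{Irie_dense}, which refers for the main step to the Hamiltonian analogue in \cite{Schwarz}. We obtain this step from one explicit function on $Y\times\R$ (Lemma \ref{lem_null}).
\end{itemize}

Section 2 deals with $\spec_+$, and Section 3 with action selecting functors and their filtrations. The criterion is stated and proved in Section 4. We take definitions from \cite{Irie}, but no results.

\section{Periods of Reeb orbits}

We use Sard's theorem in the following form: the critical values of a $C^\infty$ function on a finite-dimensional manifold form a Lebesgue null set.

\begin{lem}\label{lem_null}
For any $\lambda\in\Lambda(Y,\xi)$, the set $\spec_+(\lambda)\subset\R$ is closed and null.
\end{lem}

\begin{proof}
Let $\phi:Y\times\R\to Y$ be the Reeb flow. Since $Y$ is compact and $R_\lambda$ has no zeros, the periods form a closed set which is bounded below by some $\delta>0$. An element of $\spec_+(\lambda)\cap[0,L]$ is a sum of at most $L/\delta$ periods, so $\spec_+(\lambda)$ is closed.

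Using a partition of unity, write $\lambda$ as a finite sum $\sum_i f_i\,dg_i$ with $f_i,g_i\in C^\infty(Y)$. Define $G:Y\times\R\to\R$ by
\[
G(y,T):=T-\sum_i f_i(y)\bigl(g_i(\phi(y,T))-g_i(y)\bigr).
\]
The flow preserves $\lambda$ and $\lambda(R_\lambda)=1$, so $\phi^*\lambda=\pi^*\lambda+dT$, where $\pi(y,T):=y$. At any point with $\phi(y,T)=y$ we therefore have
\[
G=T,\qquad dG=dT-(\phi^*\lambda-\pi^*\lambda)=0.
\]
Hence every sum of $k$ periods is a critical value of $G(x_1)+\dots+G(x_k)$ on $(Y\times\R)^k$. Apply Sard's theorem for each $k\ge1$.
\end{proof}

\begin{rem}
Reducing such a statement to Sard's theorem is a classical idea; see \cite{Schwarz} Lemma 3.8. The function $G$ serves as a global substitute for the local generating functions used, for instance, in \cite{McLean}. The passage from periods to their sums is from \cite{Irie_dense} Lemma 2.1.
\end{rem}

\section{Action selecting functors}

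Section 3.1 recalls the definitions of \cite{Irie}. Section 3.2 proves the two facts about filtrations which we need.

\subsection{Definitions}

The objects of $\cont_{2n-1}$ are closed $(2n-1)$-manifolds with contact forms. A morphism $(Y_+,\lambda_+)\to(Y_-,\lambda_-)$ is represented by an exact symplectic manifold $(X,d\eta)$, with a chosen primitive $\eta$, and open embeddings $i_\pm:Y_\pm\times\R\to X$ such that $i_\pm^*\eta=e^r\lambda_\pm$. The two sets $i_\pm(\{\pm r>0\})$ must be disjoint, and their union must have compact complement. We call $i_\pm(\{\pm r\ge0\})$ the \emph{ends}. Two representatives are \emph{equivalent} if a symplectomorphism $\psi:X\to X'$ satisfies $\psi\circ i_\pm=i'_\pm$ on $\{\pm r\ge 0\}$ and $\psi^*\eta'=\eta$ near the ends. Morphisms are composed by gluing along the common symplectization, and the monoidal product is disjoint union.

\begin{rem}
In \cite{Irie} the identities $\psi\circ i_\pm=i'_\pm$ are written without a range for $r$. We read them on the ends, as \cite{Irie} Section 4.1 requires: there the equivalence is used to change $\eta$ away from the ends, which changes $i_+$ on $\{r<0\}$.
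\end{rem}

For $\lambda\le\lambda'=e^h\lambda$, let $\mu_{\lambda,\lambda'}:(Y,\lambda')\to(Y,\lambda)$ be represented by $(Y\times\R,e^r\lambda)$ with $i_-=\id$ and $i_+(y,r)=(y,r+h(y))$. Then $\mu_{\lambda,\lambda'}\circ\mu_{\lambda',\lambda''}=\mu_{\lambda,\lambda''}$.

Let $K$ be a field. An object of $\fvect_K^{\Z/2}$ is a $\Z/2$-graded $K$-vector space $V$ with an increasing family of graded subspaces $(F^aV)_{a\in\R}$ such that
\[
F^0V=0,\qquad \bigcup_a F^aV=V,\qquad F^aV=\bigcup_{b<a}F^bV.
\]
By the last condition, \emph{a filtration is determined by its terms at any dense set of levels}. Morphisms are linear maps which preserve degree and filtration. The monoidal product is the graded tensor product, with
\[
F^a(V\otimes W)=\sum_{b\in\R}F^bV\otimes F^{a-b}W.
\]

\begin{defn}[\cite{Irie}]
An \emph{action selecting functor} is a symmetric strong monoidal functor $\Phi:\cont_{2n-1}\to\fvect_K^{\Z/2}$ with the following two properties, for every object $(Y,\lambda)$ and all $0<a<b$ such that $[a,b]\cap\spec_+(\lambda)=\emptyset$:
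\begin{itemize}
\item[(A1):] $F^a\Phi(Y,\lambda)=F^b\Phi(Y,\lambda)$.
\item[(A2):] $\Phi(\mu_{(a/b)\lambda,\lambda})$ maps $F^a\Phi(Y,\lambda)$ bijectively onto $F^a\Phi(Y,(a/b)\lambda)$.
\end{itemize}
\end{defn}

In particular, $\Phi$ of a disjoint union is naturally isomorphic, as a filtered space, to the tensor product of the values of $\Phi$ on the two parts. From now on we fix such a $\Phi$.

\subsection{Filtrations on $\Phi(Y,\xi)$}

Let $\Phi(Y,\xi)$ be the direct limit of the spaces $\Phi(Y,\lambda)$, $\lambda\in\Lambda(Y,\xi)$, under the maps $\Phi(\mu_{\lambda,\lambda'})$. Let $I_\lambda:\Phi(Y,\lambda)\to\Phi(Y,\xi)$ be the canonical map, and put
\[
F^a_\lambda:=I_\lambda\bigl(F^a\Phi(Y,\lambda)\bigr)\subset\Phi(Y,\xi).
\]
Since morphisms preserve filtrations, $\lambda\le\lambda'$ implies $F^a_{\lambda'}\subset F^a_\lambda$. The next lemma is a shortened form of the subdivision argument in \cite{Irie} Section 3.3.

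\begin{lem}\label{lem_scale}
The map $I_\lambda$ is bijective, and $F^{sa}_{s\lambda}=F^a_\lambda$ for all $a\in\R$ and $s>0$.
\end{lem}

\begin{proof}
By symmetry we may assume $s>1$. Take $a>0$ outside the closed set $\spec_+(\lambda)$, and a root $q=s^{1/N}$ such that $[a,qa]$ misses this set. Then $[qa,q^2a]$ misses $\spec_+(q\lambda)$, so (A2) and (A1) give a bijection
\[
\Phi(\mu_{\lambda,q\lambda}):F^{qa}\Phi(Y,q\lambda)\to F^{qa}\Phi(Y,\lambda)=F^a\Phi(Y,\lambda).
\]
The same holds with $(q^ja,q^j\lambda)$ in place of $(a,\lambda)$. By composition, $\Phi(\mu_{\lambda,s\lambda})$ maps $F^{sa}\Phi(Y,s\lambda)$ bijectively onto $F^a\Phi(Y,\lambda)$. Such levels $a$ are dense in $\R_{>0}$ by Lemma \ref{lem_null}, which proves the second assertion. Letting $a\to\infty$ shows that every $\Phi(\mu_{\lambda,s\lambda})$ is bijective. The first assertion follows, because the constant multiples of $\lambda$ are cofinal in the direct system.
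\end{proof}

\begin{lem}\label{lem_constant}
Let $h\in C^\infty(Y)$ and $\lambda_t:=e^{th}\lambda$. If no $\lambda_t$ with $0\le t\le1$ has a periodic orbit which meets $\supp h$, then $F^a_{e^h\lambda}=F^a_\lambda$ for all $a$.
\end{lem}

\begin{proof}
The forms $\lambda_t$ agree on the open set $Y\setminus\supp h$, which contains all their periodic orbits. Hence $\Sigma:=\spec_+(\lambda_t)$ does not depend on $t\in[0,1]$. By Lemma \ref{lem_null} it is enough to treat $a\in\R_{>0}\setminus\Sigma$, and there is $s>1$ with $[a,sa]\cap\Sigma=\emptyset$. If $t,u\in[0,1]$ and $|t-u|\max|h|\le\log s$, then $\lambda_u\le s\lambda_t$. Lemma \ref{lem_scale} and (A1) give
\[
F^a_{\lambda_t}=F^{sa}_{s\lambda_t}\subset F^{sa}_{\lambda_u}=F^a_{\lambda_u}.
\]
Exchanging $t$ and $u$, we see that $F^a_{\lambda_t}$ is locally constant in $t$, hence constant.
\end{proof}

\section{Irie's criterion for strong closing property}

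In this section $Y$ is connected. Section 4.1 defines the map which appears in the criterion, and shows that it can be computed between any two distinct comparable contact forms. Section 4.2 states and proves the criterion.

\subsection{Punctured symplectizations}

Let $\lambda_{2n}:=\frac12\sum_i(p_i\,dq_i-q_i\,dp_i)$ on $\R^{2n}$, and let $B_\ep:=\{z\in\R^{2n}\mid |z|^2\le\ep\}$. We also write $\lambda_{2n}$ for its restriction to the unit sphere $S^{2n-1}$, and $\xi_{2n-1}$ for the kernel of this restriction.

Let $M\subset T^*Y$ be the symplectization of $(Y,\xi)$, and let $\theta$ be its tautological $1$-form. Each $\lambda\in\Lambda(Y,\xi)$ identifies $(Y\times\R,e^r\lambda)$ with $(M,\theta)$ by $(y,r)\mapsto e^r\lambda(y)$. For $\lambda_-\le\lambda_+$, let $U(\lambda_-,\lambda_+)\subset M$ be the open set lying strictly between the graphs of the two forms. It is nonempty when $\lambda_-\ne\lambda_+$.

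A \emph{puncture} is a pair $P=(\ph,\eta)$ consisting of an embedding $\ph:B_{\ep_0}\to M$, for some $\ep_0>0$, and a form $\eta\in\Omega^1(M)$, such that $\ph^*\eta=\lambda_{2n}$ and $\eta-\theta$ is closed and compactly supported. Punctures exist. Indeed, for a Darboux chart $\ph$, the Poincar\'e lemma gives a compactly supported $g$ with $\ph_*\lambda_{2n}-\theta=dg$ near $\ph(0)$, and we take $\eta=\theta+dg$ and $\ep_0$ small.

A triple $(\lambda_-,\lambda_+,\ep)$ with $\lambda_-\le\lambda_+$ and $0<\ep\le\ep_0$ is \emph{admissible} for $P$ if
\[
\ph(B_\ep)\cup\supp(\eta-\theta)\subset U(\lambda_-,\lambda_+).
\]
Such a triple makes $(M\setminus\{\ph(0)\},\eta)$ into a morphism
\[
\nu:(Y,\lambda_+)\to(S^{2n-1},\ep\lambda_{2n})\sqcup(Y,\lambda_-).
\]
Its ends are parametrized, for $y\in Y$ and $z\in S^{2n-1}$, by
\begin{equation}\label{eqn_ends}
i_\pm(y,r)=e^r\lambda_\pm(y)\quad(\pm r\ge0),\qquad
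i_-(z,r)=\ph(\sqrt{\ep e^r}\,z)\quad(r\le0).
\end{equation}
These maps are extended to all $r$ by the Liouville flow of $\eta$, which is complete and fixes $\ph(0)$. Using Lemma \ref{lem_scale} and the monoidal structure, we define
\begin{gather}
\Delta_P:\Phi(Y,\xi)\to\Phi(S^{2n-1},\xi_{2n-1})\otimes\Phi(Y,\xi),\notag\\
\Delta_P:=(I_{\ep\lambda_{2n}}\otimes I_{\lambda_-})\circ\Phi(\nu)\circ I_{\lambda_+}^{-1}.\label{eqn_Delta}
\end{gather}
By \eqref{eqn_ends}, raising $\lambda_+$ precomposes $\nu$ with a morphism $\mu$, while lowering $\ep$ and $\lambda_-$ postcomposes it with a morphism $\mu\sqcup\mu$. Neither operation changes \eqref{eqn_Delta}, by the definition of the direct limit. Any two admissible triples can be brought to a common one in this way, so $\Delta_P$ depends only on $P$.

\begin{lem}\label{lem_move}
Let $P$ be a puncture, and let $\lambda_-\le\lambda_+$ be distinct elements of $\Lambda(Y,\xi)$. Then there exist a puncture $P'$ and $\ep>0$ such that $\Delta_{P'}=\Delta_P$ and $(\lambda_-,\lambda_+,\ep)$ is admissible for $P'$.
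\end{lem}

\begin{proof}
Write $P=(\ph,\eta)$ and $U=U(\lambda_-,\lambda_+)$. We use the classical fact that the compactly supported symplectomorphisms of $M$ act transitively on points. (Cutting off linear Hamiltonians in Darboux charts shows that all orbits are open, and $M$ is connected.) Choose such a map $\psi$ with $x:=\psi(\ph(0))\in U$.

The form $\psi_*\eta-\theta$ is closed, so near $x$ it equals $dg$ for some function $g$ compactly supported in $U$. For small $\ep$, the pair
\[
P'=(\ph',\eta'):=(\psi\circ\ph|_{B_\ep},\ \theta+dg)
\]
is a puncture for which $(\lambda_-,\lambda_+,\ep)$ is admissible.

To compare the two maps, use a triple $(\kappa_-,\kappa_+,\ep/2)$ with $\kappa_-$ so small and $\kappa_+$ so large that it is admissible for both punctures and $\supp\psi\subset U(\kappa_-,\kappa_+)$. Near the two ends modeled on $Y$ we have $\psi=\id$ and $\eta=\eta'=\theta$. Near the spherical end we have $\psi\circ\ph=\ph'$ and $\psi^*\eta'=\eta$. By \eqref{eqn_ends}, $\psi$ is an equivalence between the two cobordisms. Hence $\Delta_{P'}=\Delta_P$.
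\end{proof}

\subsection{The criterion}

Fix an arbitrary puncture $P$. Let $A_\Phi$ be the dual space of $\Phi(S^{2n-1},\xi_{2n-1})$. For $\alpha\in A_\Phi\setminus\{0\}$ and $\sigma\in\Phi(Y,\xi)$, put
\begin{align*}
\alpha\sigma&:=(\alpha\otimes\id)(\Delta_P\sigma),\\
|\alpha|&:=\sup\{a\mid\alpha(F^a_{\lambda_{2n}})=0\},\\
c^\Phi_\sigma(\lambda)&:=\inf\{a\mid\sigma\in F^a_\lambda\}.
\end{align*}
The last two quantities are finite, except that $c_0^\Phi=-\infty$. Let $A_\Phi^+$ be the set of nonzero $\alpha$ with $|\alpha|>0$.

\begin{thm}[Irie \cite{Irie}]\label{thm_main}
Let $(Y,\xi)$ be closed and connected, let $\lambda\in\Lambda(Y,\xi)$, and let $\Phi$ be an action selecting functor. Suppose that
\begin{equation}\label{eqn_gap}
\inf_{\substack{\sigma\in\Phi(Y,\xi)\setminus\{0\}\\ \alpha\in A_\Phi^+}}
\frac{c^\Phi_\sigma(\lambda)-c^\Phi_{\alpha\sigma}(\lambda)}{|\alpha|}=0.
\end{equation}
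Then $\lambda$ has both positive and negative strong closing property.
\end{thm}

\begin{rem}
The product $\alpha\sigma$ in \cite{Irie} is defined by \eqref{eqn_Delta} from one puncture and one admissible triple, with $B_\ep$ rescaled to the unit ball. Since $P$ is arbitrary here, Theorem \ref{thm_main} contains \cite{Irie} Theorem 4.5 in full. It is also shown in \cite{Irie} that $\Delta_P$ does not depend on $P$. We do not use this fact.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that one of the two properties fails for a function $h\not\equiv0$. Let $\lambda_-\le\lambda_+$ be the forms $\lambda$ and $e^h\lambda$ in increasing order. By Lemma \ref{lem_constant}, $F^a_{\lambda_+}=F^a_{\lambda_-}=F^a_\lambda$ for all $a$.

By Lemma \ref{lem_move}, there is $\ep>0$ such that $\Delta_P$ has the form \eqref{eqn_Delta} with these $\lambda_\pm$ and some morphism $\nu$. Since $\Phi(\nu)$ preserves filtrations,
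\[
\Delta_P(F^a_\lambda)\subset\sum_{b\in\R}F^b_{\ep\lambda_{2n}}\otimes F^{a-b}_\lambda
=\sum_{b\in\R}F^{b/\ep}_{\lambda_{2n}}\otimes F^{a-b}_\lambda ,
\]
where the equality is Lemma \ref{lem_scale} for the sphere. For any $\alpha\in A_\Phi^+$, the map $\alpha\otimes\id$ kills the summands with $b<\ep|\alpha|$ and sends the others into $F^{a-\ep|\alpha|}_\lambda$. Hence
\[
c^\Phi_{\alpha\sigma}(\lambda)\le c^\Phi_\sigma(\lambda)-\ep|\alpha|
\]
for every $\sigma\neq0$. The infimum in \eqref{eqn_gap} is therefore at least $\ep$, which is a contradiction.
\end{proof}

\end{document}
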